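\documentclass{amsart}

\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}{Question}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\ip}[2]{\langle #1,#2\rangle}
\newcommand*{\half}[1]{\lfloor #1/2\rfloor}
\newcommand*{\F}{\mathbb F}
\newcommand*{\Z}{\mathbb Z}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\VR}{\mathcal{VR}}

\title[Rigid facets in the Vietoris--Rips complexes of hypercubes]{The growth rate of rigid facets in the Vietoris--Rips complexes of hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine the exponential growth rate of the number of dimensions in which the Vietoris--Rips complex $\VR(Q_n;r)$ of the hypercube has a rigid facet, for all $n\geq r+2$.
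When $n\geq 2r$, this number is $\beta^{r-o(r)}$ with $\beta=16/3^{3/2}=3.079\ldots$; the previous lower bound was $\exp\{cr^{1/5}\}$.
The size of the largest rigid facet grows at the same rate, which disproves a conjecture of Briggs, Feng and Wells.
We also prove that $\VR(Q_n;r)$ has non-trivial homology in at least $2^{r-17}$ different dimensions when $n\geq r+2$ and $r\geq 17$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d$ denote the Hamming distance on the hypercube $Q_n=\{\pm1\}^n$.
For $X\subseteq Q_n$, the simplices of the Vietoris--Rips complex $\VR(X;r)$ are the non-empty subsets of $X$ of diameter at most $r$, and its facets are the maximal such subsets.
Adamaszek and Adams \cite{AA22} determined the homotopy type of $\VR(Q_n;2)$, and the scale $3$ was settled by Shukla \cite{Shu23} and Feng \cite{F23}.
For general $r$, Adams and Virk \cite{AV24} found non-trivial homology in dimension $2^r-1$.
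More recent work concerns connectivity \cite{BEG26}, the action of the symmetry group \cite{GMW26} and collapsibility \cite{Sel26}.

A facet is \emph{rigid} if each of its points is at distance exactly $r$ from one of its points.
These are the facets which remain maximal when $Q_n$ is placed inside a larger cube.
Briggs, Feng and Wells \cite{BFW24} introduced the number $f'(n;r)$ of dimensions in which $\VR(Q_n;r)$ has a rigid facet, and the size $b'(n;r)$ of the largest rigid facet.
Taking products of Hadamard simplices, they proved that $f'(n;r)\geq\exp\{cr^{1/5}\}$ for $n$ large in terms of $r$, and that Hadamard's conjecture would raise the exponent $1/5$ to $1/2$.
They asked whether $f'(n;r)$ is exponential in $r$ \cite[Question~4]{BFW24}, and they conjectured that $b'(n;r)=2^r$ for all $n\geq r$ \cite[Conjecture~1]{BFW24}.
We know of no later progress on either problem.

We determine both quantities up to a subexponential factor.
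Theorem~\ref{main} states that, for all $r\geq2$ and $n\geq r+2$,
\[
    f'(n;r)\ \text{ and }\ b'(n;r)\quad\text{are both}\quad \binom{\min\{n,2r\}}{\half r}\cdot e^{O(\sqrt{r\log r})}.
\]
The range cannot be enlarged, since for $n\in\{r,r+1\}$ every facet has $2^r$ points.
Thus, up to $n=2r$, rigid facets are nearly as large as Kleitman's theorem \cite{Kle66} permits any set of diameter $r$ to be, and further coordinates do not change the growth rate.
In particular, with
\[
    \beta\eqdef\frac{16}{3^{3/2}}=3.079\ldots,
\]
we obtain
\[
    \beta^r e^{-O(\sqrt{r\log r})}\leq f'(n;r)\leq b'(n;r)\leq\beta^r\qquad\text{for all }n\geq 2r.
\]
So the question has a positive answer and the conjecture is false.
The only Hadamard matrices that we need are those of Sylvester.

The same tools apply to homology.
It is shown in \cite{BFW24} that the $(2r-1)$th homology of $\VR(Q_n;r)$ is non-trivial for $n\geq2r-1$ if there is a Hadamard matrix of order $2r$, and \cite[Question~1]{BFW24} asks whether $2r-1$ and $2^r-1$ are then the only dimensions with non-trivial reduced homology.
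We prove in Theorem~\ref{homology} that there are at least $2^{r-17}$ such dimensions.
Selvaraja \cite{Sel26} showed that the homology vanishes in all dimensions $\geq 2^r$ when $n=r+2$ and, using a recent preprint of Gao and Zhao, in all dimensions $\geq 2^{r+1}-4$ for every $n>r\geq2$.
By these results, our count is best possible up to a constant factor.

Our upper bound on $b'(n;r)$ starts from an idea used in algorithms for the Closest String problem, namely that moving a point towards a farthest string is likely to bring it closer to an optimal center.
See Gramm, Niedermeier and Rossmanith \cite{GNR03}, Ma and Sun \cite{MS09}, and Fischer and Habib \cite{FH26}, whose algorithm for radius $r$ runs in time $4^r$ up to polynomial factors.
To reach the base $\beta$ instead of $4$, we also exploit the diameter.
We do so by restricting two copies of the facet one coordinate at a time, in the spirit of Frankl and R\"odl \cite{FR87}.

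Section~\ref{sec:pre} fixes notation and recalls the results that we use.
In Section~\ref{sec:large}, we build very large rigid facets from Hadamard simplices.
Section~\ref{sec:homology} gives a way to glue rigid facets together and applies it to homology.
The upper bound and the main theorem are proved in Section~\ref{sec:facets}, and Section~\ref{sec:questions} lists some remaining problems.

\section{Notation and Preliminaries}\label{sec:pre}

Logarithms are natural and all implied constants are absolute.
We write $\mathbf 1_n$ for the all-ones vector and identify $Q_{n_1}\times Q_{n_2}$ with $Q_{n_1+n_2}$.
For $x,y\in Q_n$, we have $\ip xy=n-2d(x,y)$ and $d(x,-y)=n-d(x,y)$.
\medskip

\textbf{Eccentricity and rigidity.}
For a non-empty $A\subseteq Q_n$ and $z\in Q_n$, put $e_A(z)\eqdef\max_{a\in A}d(z,a)$.
Let $F'(n;r)$ be the set of rigid facets of $\VR(Q_n;r)$.
By definition, $A\in F'(n;r)$ if and only if
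\begin{equation}\label{eq:rigid}
    e_A(z)\geq r\ \text{ for all }z\in Q_n,\qquad\text{with equality exactly when }z\in A.
\end{equation}
For example, $Q_n\in F'(n;n)$, and every singleton belongs to $F'(n;0)$.
Clearly $f'(n;r)\leq b'(n;r)$.

We call $S\subseteq Q_n$ an \emph{$r$-frame} if $\diam(S)\leq r$ and $e_S(z)\geq r$ for all $z\in Q_n$.
Every facet $A$ of $\VR(Q_n;r)$ which contains an $r$-frame $S$ is rigid, because $e_A\geq e_S$.
\medskip

\textbf{Closed subsets.}
Let $A\in F'(n;r)$.
A subset $U\subseteq A$ is \emph{closed} if no point of $A\setminus U$ is at distance $r$ from a point of $U$.
Unions of closed subsets are closed, and every antipodal pair $\{w,-w\}$ is closed in $Q_n\in F'(n;n)$.
\medskip

\textbf{Hadamard simplices.}
A \emph{Hadamard simplex} is a set of $m$ points of $Q_{m-1}$ whose pairwise inner products all equal $-1$.
By \cite[Theorem~4]{BFW24}, such a set belongs to $F'(m-1;m/2)$.
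\medskip

\textbf{Kleitman's theorem.}
For $n>r$, Kleitman \cite{Kle66} proved that a subset of $Q_n$ of diameter at most $r$ has at most $\sum_{i=0}^{r/2}\binom ni$ points if $r$ is even, and at most $2\sum_{i=0}^{(r-1)/2}\binom{n-1}i$ points if $r$ is odd.
Consequently,
\begin{equation}\label{eq:kleitman}
    b'(n;r)\leq(r+2)\binom n{\half r}\qquad\text{for }n>r.
\end{equation}
\smallskip

\textbf{Cross-polytopal complexes.}
The following way of detecting homology is used in \cite{AV24} and in \cite[Proposition~1]{BFW24}.

\begin{prop}\label{cross}
    Let $A$ be a facet of $\VR(Q_n;r)$ and let $A\subseteq Y\subseteq Q_n$.
    If $\VR(Y;r)$ is the boundary of a cross-polytope with $2\abs A$ vertices, then $\tilde H_{\abs A-1}(\VR(Q_n;r))\neq0$.
\end{prop}
\begin{proof}
    The simplex $A$ has coefficient $\pm1$ in the fundamental cycle of $\VR(Y;r)$.
    Being a facet, it has coefficient $0$ in every boundary.
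\end{proof}

\section{Hadamard simplices and large rigid facets in \texorpdfstring{$Q_n$}{the hypercube}}\label{sec:large}

A Hadamard simplex is a frame, but no other point can be added to it.
Our aim is to modify it into a frame $S$, of slightly larger diameter $r$, for which a subexponentially small fraction of all points $z$ satisfy $e_S(z)=r$.
A large part of a Hamming sphere can then be added to $S$.

Throughout this section, $m=2^\nu$ with $\nu\geq1$.
Let $k$ be the largest power of two not exceeding $\sqrt{m/\nu}$, and set
\[
    q\eqdef m/k,\qquad L\eqdef\sqrt{2m\log(4m)}.
\]
Let $s=s(m)$ be the least even integer with $s\geq 2L+4q$.
Note that $q\geq2$, and that both $s$ and $k\log m$ are $O(\sqrt{m\log m})$.

\begin{prop}\label{sets}
    There are a Hadamard simplex $H\subseteq Q_{m-1}$ and non-empty sets $K,T\subseteq Q_{m-1}$ such that:
    \begin{enumerate}
        \item[(i)] $\sum_{a\in H}a=\sum_{a\in K}a=\mathbf 0$;
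        \item[(ii)] $\ip a{a'}\geq1-2q$ for all $a,a'\in H\cup K$;
        \item[(iii)] $\abs{\ip xa}\leq L$ for all $x\in T$ and $a\in H$;
        \item[(iv)] $\ip xa=\ip{x'}a$ for all $x,x'\in T$ and $a\in K$;
        \item[(v)] $\abs T\geq2^{m-2}m^{-2k}$.
    \end{enumerate}
\end{prop}
\begin{proof}
    Index the coordinates by the non-zero vectors $\xi\in\F_2^\nu$, and let $H$ consist of the points $h_g=((-1)^{\xi\cdot g})_\xi$ for $g\in\F_2^\nu$.
    This is a Hadamard simplex with sum $\mathbf 0$.
    Fix a subspace $V\subseteq\F_2^\nu$ with $k$ elements and put $I=V^\perp\setminus\{0\}$, so that $\abs I=q-1\geq1$.
    Let $K$ consist of the $k$ points $h_g$ with $g\in V$, together with the $k$ points obtained from these by negating the coordinates in $I$.

    For $\xi\notin I$, we have $\sum_{g\in V}(-1)^{\xi\cdot g}=0$.
    For $\xi\in I$, the two halves of $K$ have entries $1$ and $-1$ respectively.
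    This proves (i).
    Every point of $H\cup K$ agrees with a point of $H$ outside $I$, so $\ip a{a'}\geq-1-2\abs I$, which is (ii).

    Let $x\in Q_{m-1}$ be uniformly random.
    By Hoeffding's inequality, $\Pr[\abs{\ip xa}>L]\leq2e^{-L^2/(2m)}=1/(2m)$ for each $a\in H$.
    Hence at least $2^{m-2}$ points $x$ satisfy the inequalities in (iii).
    The vector $(\ip xa)_{a\in K}$ takes at most $m^{2k}$ values, and we let $T$ be a largest set of these points on which it is constant.
\end{proof}

For $w\in Q_s$, let $\sigma(w)$ be the sum of the entries of $w$.
For $u=(\epsilon,w)\in Q_1\times Q_s$, define
\[
    \tau(u)\eqdef\begin{cases}
        1&\text{if }\sigma(w)>2,\\
        \epsilon&\text{if }\abs{\sigma(w)}\leq2,\\
        -1&\text{if }\sigma(w)<-2,
    \end{cases}
    \qquad\qquad
    K_u\eqdef\begin{cases}
        H&\text{if }\sigma(w)>-4q,\\
        K&\text{if }\sigma(w)\leq-4q.
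    \end{cases}
\]
Observe that $\tau(-u)=-\tau(u)$.
Finally, set
\[
    S\eqdef\{(a,\tau(u)a,u):u\in Q_{s+1},\ a\in K_u\}\subseteq Q_{2m-1+s}.
\]

\begin{prop}\label{frame}
    The set $S$ is an $(m+s)$-frame, and $e_S(x)=m+s$ for every $x\in T\times T\times\{\mathbf 1_{s+1}\}$.
\end{prop}
\begin{proof}
    In $Q_{2m-1+s}$, distance $m+s$ corresponds to inner product $-(s+1)$.

    First fix any $z=(z',z'',v)\in Q_{m-1}\times Q_{m-1}\times Q_{s+1}$ and take $u=-v$.
    By Proposition~\ref{sets}(i), some $a\in K_u$ has $\ip{z'+\tau(u)z''}a\leq0$.
    The point $(a,\tau(u)a,u)$ then has inner product at most $-(s+1)$ with $z$, so $e_S(z)\geq m+s$.

    Next take $y=(a,\tau(u)a,u)$ and $y'=(a',\tau(u')a',u')$ in $S$, where $u=(\epsilon,w)$ and $u'=(\epsilon',w')$.
    If $u$ and $u'$ agree in exactly $j$ coordinates, then
    \[
        \ip y{y'}=\bigl(1+\tau(u)\tau(u')\bigr)\ip a{a'}+2j-(s+1).
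    \]
    This is at least $-(s+1)$ when $\tau(u)\neq\tau(u')$.
    So suppose that $\tau(u)=\tau(u')$; we need $\ip a{a'}+j\geq0$.
    If both $\sigma(w)$ and $\sigma(w')$ exceed $-4q$, then $a,a'\in H$ and so $\ip a{a'}\geq-1$, while $j\geq1$ because $\tau$ is odd.
    Otherwise, say $\sigma(w)\leq-4q$.
    Then $\tau(u')=\tau(u)=-1$, which forces $\sigma(w')\leq2$.
    The entries of $w+w'$ therefore sum to at most $2-4q$, so $j\geq2q-1$, and Proposition~\ref{sets}(ii) applies.
    We conclude that $\diam(S)\leq m+s$.

    Lastly, let $x=(x',x'',\mathbf 1_{s+1})$ with $x',x''\in T$.
    For $y\in S$ as above,
    \[
        \ip xy=\ip{x'}a+\tau(u)\ip{x''}a+\epsilon+\sigma(w).
    \]
    If $\sigma(w)\leq-4q$, then $\tau(u)=-1$ and $a\in K$, so the first two terms cancel by Proposition~\ref{sets}(iv) and $\ip xy\geq-(s+1)$.
    If $\sigma(w)>-4q$, then $a\in H$ and Proposition~\ref{sets}(iii) gives $\ip xy\geq-2L-1-4q\geq-(s+1)$.
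\end{proof}

We can now build a large rigid facet.
For use in Section~\ref{sec:facets}, we also locate a small closed subset of it.

\begin{theorem}\label{large}
    Let $m\geq2$ be a power of two, let $r\geq m+s(m)$ and put $n=r+m-1$.
    There is some $A\in F'(n;r)$ with
    \[
        \abs A\geq e^{-O(\sqrt{m\log m})}\binom n{\half r}
    \]
    which has a closed subset of size $4m$.
\end{theorem}
\begin{proof}
    Put $j=r-m-s$.
    By Proposition~\ref{frame}, $S\times Q_j$ is an $r$-frame in $Q_n$, and every point of
    \[
        Z\eqdef T\times T\times\{\mathbf 1_{s+1}\}\times Q_j
    \]
    is within distance $r$ of every point of this frame.
    Proposition~\ref{sets}(v) gives $\abs Z/2^n\geq\delta$, where $\delta\eqdef2^{-s-3}m^{-4k}=e^{-O(\sqrt{m\log m})}$.
    Averaging over all centers, we find a Hamming sphere of radius $\half r$ which contains at least $\delta\binom n{\half r}$ points of $Z$.
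    These points and $S\times Q_j$ together form a set of diameter at most $r$.
    Any facet $A$ containing this set is rigid and has the required size.

    It remains to find the closed subset.
    Let $H^+\eqdef\{(a,\epsilon a,\epsilon):a\in H,\ \epsilon=\pm1\}$.
    Two distinct points of $H^+$ have inner product $(1+\epsilon\epsilon')\ip a{a'}+\epsilon\epsilon'=-1$, so $H^+$ is a Hadamard simplex and $H^+\in F'(2m-1;m)$.
    Choose $w\in Q_s$ with $\sigma(w)=0$ and put $p=(w,\mathbf 1_j)\in Q_{r-m}$.
    By the definitions of $\tau$ and $K_u$,
    \begin{equation}\label{eq:band}
        H^+\times\{p'\}\subseteq S\times Q_j\subseteq A\qquad\text{whenever }d(p',p)\leq1\text{ or }d(p',-p)\leq1.
    \end{equation}

    We claim that $H^+\times\{p,-p\}$ is closed in $A$.
    Suppose that $(z,v)\in A$ is at distance $r$ from $(h,p)$, where $h\in H^+$.
    If $v$ and $p$ agreed in some coordinate, then by \eqref{eq:band}, negating that coordinate of $p$ would produce a point of $A$ at distance $r+1$ from $(z,v)$.
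    Hence $v=-p$.
    As $H^+\times\{p\}\subseteq A$, it follows that $e_{H^+}(z)\leq r-(r-m)=m$, and so $z\in H^+$.
    The same argument applies with $-p$ in place of $p$.
\end{proof}

\section{Non-trivial homologies of \texorpdfstring{$\VR(Q_n;r)$}{the Vietoris--Rips complex}}\label{sec:homology}

\subsection{Gluing rigid facets}

A product of rigid facets is a rigid facet \cite[Proposition~5]{BFW24}.
In fact, the second factor may be allowed to vary with the point of the first.

\begin{prop}\label{glue}
    Let $W\in F'(n_1;r_1)$, and let $G_w\in F'(n_2;r_2)$ for each $w\in W$.
    If $A=\bigcup_{w\in W}\{w\}\times G_w$ has diameter at most $r_1+r_2$, then $A\in F'(n_1+n_2;r_1+r_2)$.
\end{prop}
\begin{proof}
    We verify \eqref{eq:rigid}.
    Fix $(v,z)\in Q_{n_1}\times Q_{n_2}$ and let $w\in W$ be farthest from $v$.
    Then
    \[
        e_A(v,z)\geq e_W(v)+e_{G_w}(z)\geq r_1+r_2.
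    \]
    If $(v,z)\in A$, then equality holds by hypothesis.
    Conversely, equality implies that $v\in W$, $d(v,w)=r_1$ and $z\in G_w$.
    Thus $(w,z)\in A$, and the bound on the diameter gives $e_{G_v}(z)\leq r_2$.
    Hence $z\in G_v$, that is, $(v,z)\in A$.
\end{proof}

In particular, appending constant coordinates to a rigid facet gives a rigid facet, so $f'(n;r)$ is non-decreasing in $n$.
Note also that a product of closed subsets is closed in the product of the facets, since two points of the product realize its diameter only if they do so in every factor.

The small facets which we will glue are cosets of linear codes of covering radius~$2$.
Fix $k\geq2$ and a non-zero $v_*\in\F_2^k$.
Call a list $v_1,\dots,v_\ell$ \emph{admissible} if its set of entries is exactly $\F_2^k\setminus\{0,v_*\}$ and $\sum_jv_j=v_*$.
For instance, the list containing each of these $2^k-2$ vectors once is admissible.
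Given an admissible list, define
\[
    \lambda\colon Q_\ell\to\F_2^k,\qquad\lambda(x)\eqdef\sum_{j:\ x_j=-1}v_j.
\]

\begin{prop}\label{linear}
    Every fiber $G$ of $\lambda$ belongs to $F'(\ell;\ell-2)$ and has $2^{\ell-k}$ points, no two of which are at distance $1$.
\end{prop}
\begin{proof}
    The $v_j$ are non-zero and span $\F_2^k$, which gives the last two claims.
    Let $G=\lambda^{-1}(c)$.
    The distance from $z$ to the nearest point of $G$ is the least number of $v_j$ which sum to $\lambda(z)+c$.
    This is $2$ if $\lambda(z)+c=v_*$, and it is at most $1$ otherwise.
    Since $\lambda(-z)=\lambda(z)+v_*$, the distance from $-z$ to $G$ is $2$ for $z\in G$ and at most $1$ for $z\notin G$.
    This distance equals $\ell-e_G(z)$, so \eqref{eq:rigid} holds.
\end{proof}

For a linear functional $\xi$ on $\F_2^k$, we will use the identity
\begin{equation}\label{eq:parity}
    \prod_{j:\ \xi(v_j)=1}x_j=(-1)^{\xi(\lambda(x))}.
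\end{equation}

\subsection{Homology in many dimensions}

\begin{theorem}\label{homology}
    If $r\geq17$ and $n\geq r+2$, then $\tilde H_i(\VR(Q_n;r))\neq0$ for at least $2^{r-17}$ values of $i$.
\end{theorem}
\begin{proof}
    Choose $\ell\in\{14,17\}$ such that $s\eqdef r+2-\ell$ is even; then $s\geq2$.
    We begin with two admissible lists of length $\ell$, one for $k=4$ and one for $k=3$.
    In each case, fix a non-zero functional $\xi$ with $\xi(v_*)=0$.
    For $k=4$, list the eight vectors with $\xi=1$, followed by the six vectors of $\ker\xi\setminus\{0,v_*\}$.
    For $k=3$, list the four vectors with $\xi=1$ twice each, followed by the two vectors of $\ker\xi\setminus\{0,v_*\}$ three times each.
    If $\ell=17$, append $u,u+c,c$ to each list, where $\xi(u)=1$ and $c\in\ker\xi\setminus\{0,v_*\}$.
    Both lists are admissible, and $J=\{j:\xi(v_j)=1\}$ is the same set, of even size, for both.

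    Let $G_1$ and $G_2$ be the fibers over $0$ for the two lists, so that $\abs{G_1}\neq\abs{G_2}$.
    Let $G_0$ be a fiber, for the first list, over a vector with $\xi=1$.
    By \eqref{eq:parity}, the function $\prod_{j\in J}x_j$ equals $1$ on $G_1\cup G_2$ and $-1$ on $G_0$.
    It is unchanged when $x$ is negated, and therefore
    \begin{equation}\label{eq:apart}
        1\leq d(g,g')\leq\ell-1\qquad\text{for all }g\in G_0,\ g'\in G_1\cup G_2.
    \end{equation}

    Call $w\in Q_s$ even or odd according to the parity of its number of negative entries.
    Since $s$ is even, $w$ and $-w$ have the same parity.
    Put $G_w=G_0$ for all odd $w$.
    For each of the $2^{s-2}$ antipodal pairs of even points, let $G_w=G_{-w}$ be either $G_1$ or $G_2$.
    Set
    \[
        A\eqdef\bigcup_{w\in Q_s}\{w\}\times G_w\subseteq Q_{r+2}.
    \]
    As the choices vary, $\abs A$ takes $2^{s-2}+1>2^{r-17}$ different values.

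    Consider distinct points $(w,g),(w',g')\in A$.
    If $d(w,w')\in\{0,s\}$, then $g$ and $g'$ lie in the same fiber and Proposition~\ref{linear} applies.
    If $d(w,w')\in\{1,s-1\}$, then $w$ and $w'$ have opposite parities and \eqref{eq:apart} applies.
    Otherwise, $2\leq d(w,w')\leq s-2$.
    In every case, the distance between the two points lies between $2$ and $s+\ell-2=r$.
    So $A\in F'(r+2;r)$ by Proposition~\ref{glue}.

    Moreover, $d(x,-y)=r+2-d(x,y)\leq r$ for distinct $x,y\in A$, whereas $d(x,-x)>r$.
    Hence $\VR(A\cup-A;r)$ is the boundary of a cross-polytope with $2\abs A$ vertices.
    After appending $n-r-2$ constant coordinates, Proposition~\ref{cross} shows that $\tilde H_{\abs A-1}(\VR(Q_n;r))\neq0$.
\end{proof}

\section{Rigid facets of \texorpdfstring{$\VR(Q_n;r)$}{the Vietoris--Rips complex}}\label{sec:facets}

\subsection{The largest rigid facet}

In the cube $Q_{2r}$, a random point which differs from $z$ in each coordinate with probability at most $p$ has expected distance at most $2pr$ from $z$.
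The same is true inside a rigid facet, whatever the ambient dimension.

\begin{prop}\label{mean}
    Let $X\in F'(n;r)$, $z\in Q_n$ and $0\leq p\leq1/2$.
    If $x$ is a random point of $X$ with $\Pr[x_j\neq z_j]\leq p$ for every $j$, then $\E d(x,z)\leq2pr$.
\end{prop}
\begin{proof}
    By \eqref{eq:rigid}, some $y\in X$ has $d(y,z)\geq r$.
    Then
    \[
        r\geq\E d(x,y)=\E d(x,z)+\sum_{j:\ y_j\neq z_j}\bigl(1-2\Pr[x_j\neq z_j]\bigr)\geq\E d(x,z)+r(1-2p).\qedhere
    \]
\end{proof}

For $F\subseteq[n]$, let $d_F(x,y)$ be the number of coordinates \emph{outside} $F$ in which $x$ and $y$ differ.
Say that non-empty sets $A,B\subseteq Q_n$ are \emph{opposite on $F$} if $x_j\neq y_j$ for all $x\in A$, $y\in B$ and $j\in F$.
In this case, all points of $A$ agree on $F$, and so do all points of $B$.
For such a pair of sets, the effective dimension $2r$ drops by $\abs F$.

\begin{prop}\label{twomeans}
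    Let $X\in F'(n;r)$, $z\in Q_n$ and $0\leq p\leq1/2$, and let $A,B\subseteq X$ be opposite on $F$.
    Suppose that $x\in A$ and $y\in B$ are random points with $\Pr[x_j\neq z_j]\leq p$ and $\Pr[y_j\neq z_j]\leq p$ for all $j\notin F$.
    Then
    \[
        \E d_F(x,z)+\E d_F(y,z)\leq2p(2r-\abs F).
    \]
\end{prop}
\begin{proof}
    Let $z'$ agree with the points of $A$ on $F$ and with $z$ elsewhere.
    Using an independent coin, let $v$ be $x$ with probability $1-p$ and $y$ with probability $p$.
    Then $\Pr[v_j\neq z'_j]\leq p$ for every $j\in[n]$, so Proposition~\ref{mean} gives
    \[
        p\abs F+(1-p)\E d_F(x,z)+p\E d_F(y,z)\leq2pr.
    \]
    Now add the same inequality with the roles of $A$ and $B$ exchanged.
\end{proof}

\begin{theorem}\label{upper}
    For all $n\geq r\geq1$, every $X\in F'(n;r)$ satisfies $\abs X\leq\beta^r$.
\end{theorem}
\begin{proof}
    A \emph{configuration} $c=(F,A,B,\phi,\psi)$ consists of non-empty sets $A,B\subseteq X$ which are opposite on $F$, and functions $\phi\colon A\to\Z$ and $\psi\colon B\to\Z$ such that
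    \[
        d_F(x,y)\leq\phi(x)+\psi(y)\leq2n\qquad\text{for all }x\in A,\ y\in B.
    \]
    Note that $\abs F\leq\diam(X)=r$.
    For $\theta\in[0,1/3]$, define
    \[
        \Gamma_c(\theta)\eqdef(1+\theta)^{-2(2r-\abs F)}\sum_{x\in A}\sum_{y\in B}\theta^{\phi(x)+\psi(y)},
    \]
    with $0^0=1$.
    We claim that $\Gamma_c(\theta)\leq1$ for all $c$ and $\theta$.
    This suffices: taking $F=\emptyset$, $A=B=X$, $\phi\equiv r$, $\psi\equiv0$ and $\theta=1/3$ gives $\abs X^2\leq3^r(4/3)^{4r}=\beta^{2r}$.

    Only finitely many functions $\Gamma_c$ arise, and each is continuous.
    We may therefore choose $(c,\theta)$ to maximize $\Gamma_c(\theta)$ and, subject to this, to maximize $\abs F$.
    Assume that $\Gamma_c(\theta)>1$.

    We first check that $\theta>0$.
    Suppose that $\phi(x)+\psi(y)=\phi(x')+\psi(y')=0$.
    The non-negative numbers $\phi(x)+\psi(y')$ and $\phi(x')+\psi(y)$ have sum zero, so they vanish too.
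    Hence $x,x',y,y'$ all agree outside $F$, which implies $x=x'$ and $y=y'$.
    Thus $\Gamma_c(0)\leq1$, and so $\theta>0$.

    Let $x\in A$ and $y\in B$ be independent random points, chosen with probabilities proportional to $\theta^{\phi(x)}$ and $\theta^{\psi(y)}$.
    Put $p=\theta/(1+\theta)\leq1/4$.
    We compare our maximizer with three kinds of competitors.

    \emph{Enlarging $F$.}
    For all $j\notin F$ and $\epsilon=\pm1$, we have
    \begin{equation}\label{eq:split}
        \Pr[x_j=\epsilon]\cdot\Pr[y_j=-\epsilon]<p(1-p).
    \end{equation}
    This is clear if the left side is zero.
    Otherwise, let $A'$ be the set of points of $A$ with $j$th entry $\epsilon$, and let $B'$ be the set of points of $B$ with $j$th entry $-\epsilon$.
    Then $c'=(F\cup\{j\},A',B',\phi-1,\psi)$, with the functions restricted to $A'$ and $B'$, is a configuration, and
    \[
        \frac{\Gamma_{c'}(\theta)}{\Gamma_c(\theta)}=\frac{(1+\theta)^2}\theta\Pr[x_j=\epsilon]\Pr[y_j=-\epsilon]=\frac{\Pr[x_j=\epsilon]\Pr[y_j=-\epsilon]}{p(1-p)}.
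    \]
    This ratio is less than $1$ by the choice of $(c,\theta)$, which proves \eqref{eq:split}.

    Choose $z\in Q_n$ so that, for each $j\notin F$, the numbers $a=\Pr[x_j\neq z_j]$ and $b=\Pr[y_j\neq z_j]$ satisfy $a+b\leq1$.
    We show that $a,b<p$.
    By symmetry, assume that $a\geq b$, so that $1-b\geq\max\{a,1-a\}$.
    By \eqref{eq:split}, both $a^2$ and $a(1-a)$ are less than $p(1-p)<1/4$.
    The first bound gives $a<1/2$, and the second then gives $a<p$.
    Applying Proposition~\ref{twomeans} with a parameter slightly smaller than $p$, and recalling that $2r-\abs F>0$, we get
    \begin{equation}\label{eq:mass}
        \E d_F(x,z)+\E d_F(y,z)<2p(2r-\abs F).
    \end{equation}

    \emph{Changing $\phi$ and $\psi$.}
    By the triangle inequality, replacing both $\phi$ and $\psi$ by $d_F(\cdot,z)$ gives a configuration $c''$.
    With $\Delta=d_F(x,z)+d_F(y,z)-\phi(x)-\psi(y)$, maximality and Jensen's inequality yield
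    \[
        1\geq\frac{\Gamma_{c''}(\theta)}{\Gamma_c(\theta)}=\E\theta^\Delta\geq\theta^{\E\Delta}.
    \]
    Since $\theta<1$, this means that $\E\Delta\geq0$.
    So \eqref{eq:mass} implies $\E[\phi(x)+\psi(y)]<2p(2r-\abs F)$.

    \emph{Decreasing $\theta$.}
    We now have
    \[
        \theta\,\frac{\mathrm d}{\mathrm d\theta}\log\Gamma_c(\theta)=\E[\phi(x)+\psi(y)]-2p(2r-\abs F)<0.
    \]
    As $\theta>0$, a slightly smaller value of $\theta$ makes $\Gamma_c$ larger.
    This contradiction proves the claim.
\end{proof}

\subsection{The number of dimensions}

To obtain many different sizes, we switch between two small facets along a closed subset of a large one.

\begin{prop}\label{switch}
    If the closed subsets of some $W\in F'(n;r)$ have at least $M$ different sizes, then $f'(n+6;r+4)\geq M$.
\end{prop}
\begin{proof}
    We apply Proposition~\ref{linear} to two admissible lists of length $6$.
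    For $k=3$, take a functional $\xi$ with $\xi(v_*)=1$ and list the six vectors of $\F_2^3\setminus\{0,v_*\}$, starting with the three on which $\xi=1$.
    For $k=2$, use the list $a,a,a,b,b,b$, where $a,b$ is a basis and $v_*=a+b$.
    The fibers over $0$ are facets $G_1,G_2\in F'(6;4)$ with $8$ and $16$ points.
    By \eqref{eq:parity}, $x_1x_2x_3=1$ on both of them.
    Hence no point of $G_1$ is antipodal to a point of $G_2$, and $\diam(G_1\cup G_2)\leq5$.

    Let $U\subseteq W$ be closed.
    Points of $U$ and of $W\setminus U$ are at distance at most $r-1$, so
    \[
        (U\times G_1)\cup\bigl((W\setminus U)\times G_2\bigr)
    \]
    has diameter at most $r+4$.
    By Proposition~\ref{glue}, this set is in $F'(n+6;r+4)$.
    Its size is $16\abs W-8\abs U$.
\end{proof}

Taking $W=Q_{r-4}$, whose closed subsets are the unions of antipodal pairs, already gives an exponential bound.

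\begin{cor}\label{easy}
    If $r\geq5$ and $n\geq r+2$, then $f'(n;r)>2^{r-5}$.
\end{cor}

For the sharp growth rate, it will be enough to have one closed subset at each order of magnitude.

\begin{prop}\label{digits}
    Let $U_0,U_1,\dots,U_J=W$ be non-empty closed subsets of $W\in F'(n;r)$.
    Let $D$ and $s$ be positive integers such that $\abs{U_0}\leq D$, $\abs{U_{j+1}}\leq D\abs{U_j}$ for all $j<J$, and $2^{s-1}\geq JD$.
    Then $f'(n+s+6;r+s+4)\geq\abs W/D$.
\end{prop}
\begin{proof}
    Fix an integer $0\leq x<\abs W$.
    Dividing with remainder by $\abs{U_{J-1}},\dots,\abs{U_0}$ in turn, we find integers $0\leq x_j<D$ with
    \[
        0\leq x-\sum_{j<J}x_j\abs{U_j}<\abs{U_0}\leq D.
    \]
    As $x$ varies, the sum therefore takes at least $\abs W/D$ values.
    Since $Q_s$ has at least $JD$ antipodal pairs, we can choose disjoint sets $P_j\subseteq Q_s$ with $P_j$ a union of $x_j$ such pairs.
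    Then $\bigcup_{j<J}U_j\times P_j$ is a closed subset of $W\times Q_s\in F'(n+s;r+s)$ of size $2\sum_jx_j\abs{U_j}$.
    Now apply Proposition~\ref{switch}.
\end{proof}

\begin{theorem}\label{main}
    There is a universal constant $C$ such that, for all $r\geq2$ and $n\geq r+2$, with $N=\min\{n,2r\}$,
    \[
        e^{-C\sqrt{r\log r}}\binom N{\half r}\leq f'(n;r)\leq b'(n;r)\leq Cr\binom N{\half r}.
    \]
\end{theorem}
\begin{proof}
    Stirling's formula gives $\binom{2r}{\half r}=\Theta(\beta^r/\sqrt r)$.
    So the upper bound follows from \eqref{eq:kleitman} when $n\leq2r$, and from Theorem~\ref{upper} when $n\geq2r$.

    For the lower bound, put $t=N-r$ and $\Lambda=\sqrt{r\log r}$.
    As $f'(n;r)\geq1$, we may assume that $r$ is large.
    If $t\leq\sqrt r$, then $\binom N{\half r}\leq2^{r+\sqrt r}$ and Corollary~\ref{easy} suffices.
    So assume that $t>\sqrt r$, and set $\alpha=r/t\in[1,\sqrt r]$.

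    Let $\Psi(a,b)\eqdef(a+b)\log(a+b)-a\log a-b\log b$.
    For positive integers $a$ and $b$, we have $\log\binom{a+b}a=\Psi(a,b)+O(\log(a+b))$.
    The function $\Psi$ is homogeneous of degree one, and its partial derivatives are bounded on the convex cone $0<a\leq b\leq5a$, which contains all points at which we evaluate it.
    With $\kappa\eqdef\Psi(\alpha/2,\alpha/2+1)$, we therefore have
    \begin{equation}\label{eq:kappa}
        \log\binom N{\half r}=\kappa t+O(\log r),\qquad 0<\kappa\leq2\alpha\leq2\sqrt r.
    \end{equation}

    For each power of two $m$ with $2\leq m\leq t$, put $r(m)=\lceil\alpha m\rceil+s(m)$.
    Let $A(m)\in F'(r(m)+m-1;r(m))$ be the facet given by Theorem~\ref{large}, and let $U(m)$ be its closed subset of size $4m$.
    Theorem~\ref{large} and \eqref{eq:kleitman} bound $\abs{A(m)}$ from both sides, and the properties of $\Psi$ give
    \begin{equation}\label{eq:block}
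        \log\abs{A(m)}=\kappa m+O\bigl(\sqrt{m\log m}+\log r\bigr).
    \end{equation}

    Let $C_0$ be a large constant to be chosen shortly; the implied constants before that choice do not depend on it.
    Let $M$ be the largest even integer with $\alpha M\leq r-C_0\Lambda$.
    For large $r$, we have $2\leq M\leq t-1$.
    Write $M=m_1+\dots+m_\ell$, where for some $h$ the summands are $2,4,\dots,2^h$, each used once or twice.
    (This is the expansion of $M/2$ in base two with digits $1$ and $2$.)
    Then every even number between $0$ and $M$ is the sum of some of the $m_i$.
    Also $\ell=O(\log r)$ and $\sum_i\sqrt{m_i\log m_i}=O(\Lambda)$.

    The product $W\eqdef\prod_iA(m_i)$ belongs to $F'(\rho+M-\ell;\rho)$, where
    \[
        \rho\eqdef\sum_ir(m_i)\leq r-C_0\Lambda+O(\Lambda).
    \]
    For $0\leq j\leq M/2$, choose $I\subseteq[\ell]$ with $\sum_{i\in I}m_i=2j$.
    Let $U_j\subseteq W$ be the product whose $i$th factor is $A(m_i)$ for $i\in I$ and $U(m_i)$ for $i\notin I$.
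    Then $U_j$ is closed, $U_{M/2}=W$, and \eqref{eq:block} gives
    \[
        \log\abs{U_j}=2j\kappa+O(\Lambda).
    \]
    Since $\kappa\leq2\sqrt r$, there is an integer $D=e^{O(\Lambda)}$ with $\abs{U_0}\leq D$ and $\abs{U_{j+1}}\leq D\abs{U_j}$ for all $j<M/2$.

    Put $s=r-4-\rho\geq C_0\Lambda-O(\Lambda)$, and fix $C_0$ large enough that $2^{s-1}\geq rD$.
    We have $\rho+s+4=r$ and $(\rho+M-\ell)+s+6=r+2+M-\ell\leq N\leq n$.
    Proposition~\ref{digits} thus yields
    \[
        \log f'(n;r)\geq\log(\abs W/D)\geq\kappa M-O(\Lambda).
    \]
    Finally, $\kappa(t-M)\leq2\alpha(C_0\Lambda/\alpha+2)=O(\Lambda)$, and \eqref{eq:kappa} completes the proof.
\end{proof}

Combining Theorems~\ref{upper} and~\ref{main} gives the bounds for large $n$.

\begin{cor}\label{stable}
    There is a universal constant $C$ such that, for all $r\geq2$ and $n\geq2r$,
    \[
        \beta^re^{-C\sqrt{r\log r}}\leq f'(n;r)\leq b'(n;r)\leq\beta^r.
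    \]
\end{cor}

\section{Concluding Remarks and Open Questions}\label{sec:questions}

Suppose that $r\to\infty$ with $n\geq r+2$ and $n/r\to\gamma\in[1,2]$.
Theorem~\ref{main} shows that $f'(n;r)^{1/r}$ and $b'(n;r)^{1/r}$ both tend to $\exp\Psi(1/2,\gamma-1/2)$, which increases strictly from $2$ at $\gamma=1$ to $\beta$ at $\gamma=2$.
So the conjectured identity $b'(n;r)=2^r$ fails by an exponential factor for every $\gamma>1$.

We have not determined the subexponential factor in Corollary~\ref{stable}.
In Section~\ref{sec:large}, we pay roughly $k\log m$ in the exponent for the linear conditions imposed by $K$, and roughly $m/k$ for the extra coordinates.
No choice of $k$ makes both costs smaller than $\sqrt m$, and we do not know whether a loss of this order is necessary.

\begin{ques}
    Is $b'(n;r)=\beta^r\exp\{-r^{1/2+o(1)}\}$ for $n\geq2r$?
\end{ques}

Theorem~\ref{main} shows that the trivial inequality $f'(n;r)\leq b'(n;r)$ loses at most a subexponential factor.
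It may lose even less.

\begin{ques}
    Is there a constant $c>0$ such that $f'(n;r)\geq c\,b'(n;r)$ whenever $n\geq r+2$?
\end{ques}

We made no attempt to optimize the constant in Theorem~\ref{homology}.

\begin{ques}
    For $n\geq r+2$ and $r$ large, what proportion of the dimensions $i<2^r$ satisfy $\tilde H_i(\VR(Q_n;r))\neq0$?
\end{ques}

\end{document}
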